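\documentclass{article}
\usepackage{times,fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\RO}{\textsc{Reachable Object}}

\title{Left or Right? A Short Proof for Swapping Objects on Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents sit on the vertices of a graph and hold one object each. Two neighbors
may exchange their objects whenever both gain. \RO{} is the problem of deciding
whether such swaps can bring a given object to a given agent. Bentert, Chen,
Froese, and Woeginger, and independently Huang and Xiao, solved it on
$n$-vertex paths in $O(n^4)$ time. We give a short proof of this theorem, with
the better bound~$O(n^3)$. The only outside result it uses is that
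\textsc{2-SAT} is solvable in linear time. One more family of clauses yields
the same bound on cycles.
\end{abstract}

\section{Introduction}

In a housing market without a central authority, objects change hands through
local deals. Gourv\`es, Lesca, and Wilczynski~\cite{GLW} modeled this by placing
the agents in a network and allowing two neighbors to swap whenever each prefers
the other's object. Their \RO{} problem asks whether an agent~$I$ can obtain an
object~$x$ in this way.

Even on a path, the answer may depend on swaps that do not lie between $x$
and~$I$. Take the path $0,1,2,3,4$ with the following preferences, where a box
marks the initial object.
\begin{center}
\begin{tabular}{lll}
$0\colon x_1\succ x_2\succ\fbox{$x_0$}$\,, &
$1\colon x_4\succ x_0\succ x_2\succ\fbox{$x_1$}$\,, &
$2\colon x_0\succ x_4\succ x_1\succ\fbox{$x_2$}$\,,\\[1ex]
$3\colon x_1\succ x_4\succ\fbox{$x_3$}$\,, &
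$4\colon x_3\succ\fbox{$x_4$}$\,.
\end{tabular}
\end{center}
The swaps $1\leftrightarrow2$, $0\leftrightarrow1$, $3\leftrightarrow4$,
$2\leftrightarrow3$, $1\leftrightarrow2$ bring $x_0$ to agent~$2$. Starting with
$0\leftrightarrow1$ is also allowed, but it is a dead end: it sends $x_1$ to the
left, and agent~$3$ passes on $x_4$ only in return for~$x_1$. The difficulty is
thus to choose a direction for each object.

The main theorem of Bentert, Chen, Froese, and Woeginger~\cite{BCFW} states that
\RO{} on paths is solvable in $O(n^4)$ time. We contribute the following.
\begin{itemize}
\item We prove this theorem from the definitions in three short lemmas, and we
  lower the bound to $O(n^3)$ (Theorem~\ref{thm:path}).
\item We show that the same proof gives $O(n^3)$ time on cycles
  (Theorem~\ref{thm:cycle}).
\end{itemize}

\paragraph{Related Work.}
Gourv\`es et al.~\cite{GLW} proved NP-hardness on trees and left paths open.
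The question was settled independently by Bentert et al.~\cite{BCFW} and by
Huang and Xiao~\cite{HX}, both with running time~$O(n^4)$. (The $O(n^2)$-time
algorithm of Li, Plaxton, and Sinha~\cite{LPS} concerns a different model, in
which the network connects the objects.) Tractability on cycles is conjectured,
with a sketch, in~\cite{BCFW} and is treated in Bentert's thesis~\cite{Ben}.

We keep the outline that the two earlier proofs share: guess the last object~$z$
that is swapped with~$x$, read off from the preferences where an object can be
swapped with $x$ or with~$z$, and solve a \textsc{2-SAT} instance. Our
function~$\lambda$ is essentially the \emph{type} of~\cite{BCFW}, but we need
none of the subtypes, blocks, and selections built on it there. The closest work
is that of Huang and Xiao. The two candidate destinations of an object, and the
formula that locates a swap from the destinations of its two objects, are already
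in their paper. Swapping any two objects that face each other goes back
to~\cite{GLW}, and M\"uller and Bentert~\cite{MB} use \textsc{2-SAT} to choose
directions when the whole target assignment is given.

Three parts of the proof of Huang and Xiao disappear in ours.
\begin{itemize}
\item They characterize reachable assignments by a compatibility relation, which
  distinguishes three ways in which the routes of two objects can overlap and
  constrains every agent in the overlap. For each pair of objects we test only
  the two agents who swap them. Sufficiency then takes a few lines, and the
  constant-time test saves the factor~$n$.
\item They first prove that the agents beyond $x$ and beyond~$z$ can be deleted.
  Our Lemma~\ref{lem:meet} holds whatever those agents do, so we neither trim
  the instance nor rearrange a sequence of swaps. The same lemma serves both
  directions of the proof, and it also applies to an unrolled cycle.
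\item They need a further step to ensure that the chosen destinations give each
  agent exactly one object. Here this follows from the pigeonhole principle.
\end{itemize}

\subsection{Preliminaries}

There are $n$ objects and $n$ agents, who form the vertices of a graph.
Initially each agent holds a different object. Each agent~$i$ has a strict linear
order on a subset of the objects that contains her initial one. We write
$a\succ_i b$ if she lists both $a$ and~$b$ and ranks $a$ higher. Adjacent agents
$i$ and~$j$, holding $a$ and~$b$ respectively, may \emph{swap} these objects if
$b\succ_i a$ and $a\succ_j b$. All sequences of swaps start from the initial
assignment. An object~$x$ is \emph{reachable} for an agent~$I$ if $I$ holds~$x$
after some sequence of swaps, and \RO{} is the problem of deciding this.

We use one known result: the satisfiability of a conjunction of clauses with at
most two literals each (\textsc{2-SAT}) can be decided in time linear in its
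length~\cite{APT}.

\section{Paths}\label{sec:paths}

We first compute where two objects meet once all directions are fixed. We then
describe the successful choices of directions by conditions that involve at most
two objects each.

Number the agents from left to right by consecutive integers, and name each
object after its initial holder. We may assume that $I$ does not initially
hold~$x$. After shifting and, if necessary, reversing the numbering, we have
$x=0<I$. There may be agents with negative numbers. We write $[a,b]$ for
$\{i\in\mathbb Z\mid a\le i\le b\}$. Every sequence of swaps has the following
two properties.
\begin{itemize}
\item[(F1)] An agent prefers each object she receives to all objects she held
  before. Hence no object returns to an agent, and no object changes direction.
\item[(F2)] Two objects change their order only by being swapped with each other.
  Hence, if an object never moves left, then whatever is on its left stays on its
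  left. The same holds with left and right exchanged.
\end{itemize}

\begin{definition}
Let $z\ge I$ be an object. A \emph{split} of $[0,z]$ is a partition $(L,R)$ of
these objects with $x\in R$ and $z\in L$. The \emph{rank}~$r(y)$ of $y\in[0,z]$
is the number of objects in the part of~$y$ that are smaller than~$y$. A sequence
of swaps \emph{respects} the split if no object of~$L$ moves right and no object
of~$R$ moves left.
\end{definition}

\begin{lemma}\label{lem:meet}
Suppose that, after a sequence of swaps respecting a split $(L,R)$, an object
$a\in R$ is immediately to the left of an object $b\in L$. Then $a<b$, and $a$ is
held by agent $r(a)+r(b)$.
\end{lemma}

\begin{proof}
By (F2), we have $a<b$, each of $L$ and~$R$ is still in its initial order, and
all objects larger than~$z$ are still to the right of~$z$, hence of~$b$. So the
objects that started to the right of~$a$ and are now on its left are exactly
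those in $L\cap[a,b-1]$. Again by (F2), object~$a$ has been swapped once with
each of them and with no other object. Its holder is therefore
\[
  a+|L\cap[a,b-1]| \;=\; |R\cap[0,a-1]|+|L\cap[0,b-1]| \;=\; r(a)+r(b).\qedhere
\]
\end{proof}

A rank depends on the directions of many objects. In a successful sequence,
however, it can be read off from the preferences. For fixed $z\ge I$ and
$y\in[0,z]$, let
\[
  \lambda(y)=\max\{i\in[0,I-1]\mid i<y,\ y\succ_i x\},
  \qquad
  \rho(y)=\min\{i\in[I,z]\mid i>y,\ y\succ_i z\},
\]
where a value is undefined if its set is empty.

\begin{definition}
A split $(L,R)$ of $[0,z]$ is \emph{good} if
\begin{itemize}
\item[(G1)] $\lambda$ is defined and strictly increasing on~$L$, and $\rho$ is
  defined and strictly increasing on~$R$; and
\item[(G2)] for all $a\in R$ and $b\in L$ with $a<b$, we have $b\succ_j a$ and
  $a\succ_{j+1}b$, where $j=\rho(a)+\lambda(b)-I$.
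\end{itemize}
\end{definition}

\noindent
Note that $j\in[0,z-1]$, so agents $j$ and $j+1$ exist. In the introductory
example, with $I=2$ and $z=4$, the values of~$\lambda$ on $0,\dots,4$ are
$(-,0,0,-,1)$ and those of~$\rho$ are $(2,3,-,4,-)$. The only good split is
$(\{2,4\},\{0,1,3\})$.

\begin{lemma}\label{lem:necessary}
If $x$ is reachable for~$I$, then $[0,z]$ has a good split for some $z\ge I$.
\end{lemma}

\begin{proof}
Fix a sequence of swaps that brings $x$ to~$I$. By (F1), object~$x$ makes $I$
steps, all to the right. Let $L$ be the set of objects swapped with~$x$. They all
move left. By (F2), there are $I$ of them, and they are exactly the objects that
start to the right of~$x$ and end on its left. Put $z=\max L\ge I$ and
$R=[0,z]\setminus L$.

The objects of~$L$ end at agents smaller than~$I$, and those of~$R$ do not. So
any $a\in R$ and $b\in L$ with $a<b$ are swapped at some time, with $a$ moving
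right. Taking $b=z$ shows that all objects of~$R$ move right. By (F1), the
sequence respects the split $(L,R)$, and by Lemma~\ref{lem:meet} the swap of $a$
and~$b$ is made by agents $r(a)+r(b)$ and $r(a)+r(b)+1$. Both (G1) and (G2)
therefore follow once we show that
\begin{equation}\label{eq:rank}
  \lambda(b)=r(b)\ \text{ for all } b\in L
  \qquad\text{and}\qquad
  \rho(a)=I+r(a)\ \text{ for all } a\in R.
\end{equation}

Let $b\in L$. Since $r(x)=0$, agent $j=r(b)$ gives away $x$ for~$b$. Thus
$j\in[0,I-1]$, $j<b$, and $b\succ_j x$. Every agent~$i$ with $j<i<\min\{b,I\}$
holds $b$ at some time before this swap and $x$ at some time after it, so
$x\succ_i b$. Hence $\lambda(b)=j$.

Let $a\in R$. Since $r(z)=I-1$, agent $j=I+r(a)$ gives away $z$ for~$a$. Thus
$j\in[I,z]$, $j>a$, and $a\succ_j z$. Every agent~$i$ with $\max\{a,I-1\}<i<j$
holds $a$ at some time before this swap and $z$ at some time after it, so
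$z\succ_i a$. Hence $\rho(a)=j$.
\end{proof}

\begin{lemma}\label{lem:sufficient}
If $[0,z]$ has a good split for some $z\ge I$, then $x$ is reachable for~$I$.
\end{lemma}

\begin{proof}
Let $(L,R)$ be the split. By (G1), the maps $\lambda\colon L\to[0,I-1]$ and
$\rho\colon R\to[I,z]$ are injective. Since $|L|+|R|=z+1$, both are bijective.
In particular $|L|=I$, and since the maps are increasing, \eqref{eq:rank} holds.

We build a sequence respecting the split by repeating the following step while
$x$ is to the left of~$z$. Consider the objects currently placed from $x$
to~$z$. By (F2), they all belong to $[0,z]$. The first is in~$R$ and the last is
in~$L$, so some $a\in R$ is immediately to the left of some $b\in L$. By
Lemma~\ref{lem:meet} and~\eqref{eq:rank}, we have $a<b$, and $a$ is held by agent
$\rho(a)+\lambda(b)-I$. So (G2) allows us to swap $a$ and~$b$, and we do so.

By (F2), no pair is swapped twice. Hence the process stops, and by then $x$
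and~$z$ have been swapped. By Lemma~\ref{lem:meet}, that swap takes $x$ from
agent $r(x)+r(z)=I-1$ to agent~$I$.
\end{proof}

It remains to write the definition of a good split as a formula.

\begin{theorem}\label{thm:path}
There is an $O(n^3)$-time algorithm for \RO{} on paths.
\end{theorem}

\begin{proof}
In $O(n^2)$ time, tabulate the position of every object in every preference
list, so that $a\succ_i b$ can be tested in constant time. For each object
$z\ge I$, compute $\lambda$ and~$\rho$ in $O(n^2)$ time. Take a variable~$v_y$
meaning ``$y\in L$'' for each $y\in[0,z]$. Write down the unit clauses
$\neg v_x$ and~$v_z$, the unit clause $\neg v_y$ whenever $\lambda(y)$ is
undefined, and the unit clause~$v_y$ whenever $\rho(y)$ is undefined. For all
$a<b$ in $[0,z]$, add
\begin{align*}
  \neg v_a\lor\neg v_b &\quad\text{if $\lambda(a),\lambda(b)$ are defined and $\lambda(a)\ge\lambda(b)$,}\\
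  v_a\lor v_b          &\quad\text{if $\rho(a),\rho(b)$ are defined and $\rho(a)\ge\rho(b)$,}\\
  v_a\lor\neg v_b      &\quad\text{if $\rho(a),\lambda(b)$ are defined and one of the two preferences in (G2) fails.}
\end{align*}
The satisfying assignments are exactly the good splits of $[0,z]$. This
\textsc{2-SAT} formula is built and solved in $O(n^2)$ time. By
Lemmas~\ref{lem:necessary} and~\ref{lem:sufficient}, object~$x$ is reachable
for~$I$ if and only if one of these fewer than $n$ formulas is satisfiable.
\end{proof}

\section{Cycles}

Section~\ref{sec:paths} places no restriction on the objects outside $[0,z]$.
This lets us handle a cycle by unrolling it.

\begin{theorem}\label{thm:cycle}
There is an $O(n^3)$-time algorithm for \RO{} on cycles.
\end{theorem}

\begin{proof}
Property (F1) holds on a cycle, so $x$ travels in one of the two directions. We
try both. Number the agents $0,\dots,n-1$ in the chosen direction, with $x=0<I$.
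Unroll the cycle into the infinite path whose agents and objects are the
integers, and let $a\succ_i b$ hold if it holds for the residues modulo~$n$. A
swap on the cycle corresponds to a swap on the path performed together with all
its translates by multiples of~$n$. These translates use disjoint edges, so (F1),
(F2), and the proofs of Lemmas~\ref{lem:meet} and~\ref{lem:necessary} apply
unchanged. Call a split \emph{periodic} if no object of~$L$ is congruent
modulo~$n$ to an object of~$R$.

If $x$ reaches~$I$ in the chosen direction, then the proof of
Lemma~\ref{lem:necessary} yields a good split in which all objects of~$L$ move
left and all objects of~$R$ move right. Congruent objects move alike, so the
split is periodic. Object~$z$ ends at an agent smaller than~$I$, and it makes
fewer than $n$ steps because it never returns to an agent of the cycle. Hence
$z<2n$.

Conversely, given a periodic good split, run the process from the proof of
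Lemma~\ref{lem:sufficient}, performing each swap of $a\in R$ and $b\in L$ together
with its translates. The objects that move right are congruent to~$a$, so none is
in~$L$. Likewise, none of those that move left is in~$R$. The sequence thus
respects the split, and the same proof shows that $x$ reaches~$I$.

It therefore suffices to solve, for each $z\in[I,2n-1]$, the formula of
Theorem~\ref{thm:path} extended by the clauses $v_y\lor\neg v_{y+n}$ and
$\neg v_y\lor v_{y+n}$ for $y\in[0,z-n]$. This takes $O(n^3)$ time in total.
\end{proof}

\section{Conclusion}

Once the last partner of the target object is fixed, the direction of an object
determines its rank, and two ranks determine the place of a swap. These two facts
account for the tractability of \RO{} on paths and cycles. Each formula is handled
in $O(n^2)$ time, which is the size of the input when the preference lists are
complete. We do not know whether the work can be shared among the choices of~$z$
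to obtain a quadratic algorithm.

\begin{thebibliography}{9}

\bibitem{APT}
B.~Aspvall, M.~F. Plass, and R.~E. Tarjan.
A linear-time algorithm for testing the truth of certain quantified Boolean
formulas.
\emph{Information Processing Letters}, 8(3):121--123, 1979.

\bibitem{Ben}
M.~Bentert.
\emph{Elements of Dynamic and 2-SAT Programming: Paths, Trees, and Cuts}.
Doctoral thesis, Universit\"atsverlag der TU Berlin, 2021.

\bibitem{BCFW}
M.~Bentert, J.~Chen, V.~Froese, and G.~J. Woeginger.
Good things come to those who swap objects on paths.
arXiv:1905.04219, 2019.

\bibitem{GLW}
L.~Gourv\`es, J.~Lesca, and A.~Wilczynski.
Object allocation via swaps along a social network.
In \emph{Proceedings of IJCAI 2017}, pages 213--219, 2017.

\bibitem{HX}
S.~Huang and M.~Xiao.
Object reachability via swaps under strict and weak preferences.
arXiv:1909.07557, 2019.
Conference version: Object reachability via swaps along a line, in
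\emph{Proceedings of AAAI 2019}.

\bibitem{LPS}
F.~Li, C.~G. Plaxton, and V.~B. Sinha.
Object allocation over a network of objects: Mobile agents with strict
preferences.
arXiv:2103.01394, 2021.

\bibitem{MB}
L.~M\"uller and M.~Bentert.
On reachable assignments in cycles and cliques.
arXiv:2005.02218, 2020.

\end{thebibliography}

\end{document}
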